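# Rigidity of Strain Tensors and Korn's Inequality for Shells of Mixed Type in General Geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Yao proved an infinitesimal rigidity lemma, and Korn's first inequality with constant $h^{-4/3}$, for clamped annular shells whose curvature changes sign across one closed non-characteristic curve. We replace this geometry by a condition on the Hamiltonian flow of the asymptotic curves. The middle surface may be closed or any Lipschitz domain, and it may carry several parabolic curves, characteristic parabolic points and closed asymptotic curves. If the frequency is unbounded on every trapped ray, we prove that the Korn constant is $O(h^{-4/3})$ exactly when the surface is infinitesimally rigid. In particular, the Korn constant of a closed torus is of order $h^{-4/3}$. A companion condition gives the rigidity lemma with no boundary term for the normal displacement. We also exhibit two degeneracies that force a larger exponent.

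## 1. Introduction and the main results

Korn's first inequality bounds the gradient of a displacement by its symmetric part. On a shell of thickness $h$, the best constant blows up as $h\to0$, at a rate that measures how soft the shell is. When the Gaussian curvature $\kappa$ of the middle surface has one type, the rate is known for large classes of clamped shells:

- $h^{-1}$ when $\kappa>0$ [12, 21];
- $h^{-4/3}$ when $\kappa<0$ and the surface is a non-characteristic region [12, 22];
- $h^{-3/2}$ for cylinders and cones [10, 21].

The only sharp results we know for curvature of both signs are those of Chen and Yao [2, 3]. Their surface is a $C^5$ annulus, split into an elliptic and a hyperbolic band by a closed curve $\Gamma_0$ on which $D\kappa\ne0$. The hyperbolic band, including $\Gamma_0$, must be foliated by closed non-characteristic curves. They prove a rigidity lemma and deduce the rate $h^{-4/3}$.

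These hypotheses exclude closed surfaces, elliptic caps, closed asymptotic curves, and points where the parabolic curve has an asymptotic tangent. They also exclude the half-torus suggested as an example in [2], because the parabolic circles of a torus are characteristic.

This paper has two aims:

- **A rigidity lemma on general domains**, with no prescribed position for the parabolic set or the boundary.
- **The optimal Korn constant for general shells**, including shells such as the torus on which the rigidity lemma is false.

**Regularity assumption.** Let $M\subset\mathbb R^3$ be a connected embedded $C^4$ surface without boundary. Write $\mathbf n$ for its unit normal, $D$ for its connection and $\Pi=\nabla\mathbf n$ for its second fundamental form. Let $S\subset M$ be open and connected, with compact closure. Either $S$ has a nonempty Lipschitz boundary, or $S=M$ is closed.

**Curvature assumptions.** We assume $\Pi\neq0$ on $\overline S$. Identify vectors with covectors, let $Q$ be the rotation of the tangent plane by a right angle, and put
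$$
p(x,\xi)=\Pi(Q\xi,Q\xi),\qquad \Sigma=\{(x,\xi):\xi\ne0,\ p(x,\xi)=0\}.
$$
Let $H_p$ be the Hamiltonian field of $p$. A *ray* is an integral curve $(x(t),\xi(t))$ of $|\xi|^{-1}H_p$ in $\Sigma$. Where $\kappa<0$, a ray is an asymptotic curve carrying a conormal $\xi$. A ray is *trapped* if $x(t)\in\overline S$ for all $t\in\mathbb R$. We use two conditions:

- $(\mathrm H_-)$: $\inf_t|\xi(t)|=0$ on every trapped ray.
- $(\mathrm H_+)$: $\sup_t|\xi(t)|=\infty$ on every trapped ray.

Both hold when there are no trapped rays.

A displacement $u=W+w\mathbf n$ of the surface, with $W$ tangent, has strain
$$
\Upsilon(u)=\operatorname{sym}DW+w\Pi .
$$
We call $S$ *rigid* if every $u\in H^1(M,\mathbb R^3)$ supported in $\overline S$ with $\Upsilon(u)=0$ is zero or, when $S$ is closed, an infinitesimal rigid motion. We call $S$ *$L^2$-rigid* if $W=0$ whenever $W\in L^2$ is supported in $\overline S$ and $\operatorname{sym}DW+w\Pi=0$ on $M$ for some $w\in H^{-1}$. Unmarked norms are $L^2$ norms.

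**Theorem 1.1.** *Assume $(\mathrm H_-)$. For all $u=W+w\mathbf n\in H^1(S,\mathbb R^3)$,*
$$
\|W\|+\|w\|_{[H^1(S)]'}\le C\big(\|\Upsilon(u)\|+\|W\|_{L^2(\partial S)}+\|W\|_{[H^1(S)]'}\big).\tag{1.1}
$$
*The last term can be omitted if and only if $S$ is $L^2$-rigid.*

**Application to thin shells.** Let $\Omega_h=\{x+t\mathbf n(x):x\in S,\ |t|<h/2\}$, with $h$ small. A field $y\in H^1(\Omega_h,\mathbb R^3)$ is *admissible* if it vanishes on the lateral boundary. Let $K(h)$ be the best constant in
$$
\|\nabla y\|^2\le K(h)\,\|\operatorname{sym}\nabla y\|^2
$$
for admissible $y$. For closed $S$, the left side is replaced by $\min_A\|\nabla y-A\|^2$ over constant skew matrices $A$.

**Theorem 1.2.** *Assume $(\mathrm H_+)$.*

*(i) For all admissible $y$, with $C$ independent of $h$,*
$$
\|\nabla y\|^2\le C\big(h^{-4/3}\|\operatorname{sym}\nabla y\|^2+\|y\|^2\big).\tag{1.2}
$$

*(ii) $K(h)=O(h^{-4/3})$ if and only if $S$ is rigid.*

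*(iii) If $\kappa<0$ somewhere in $S$, then $K(h)\ge ch^{-4/3}$.*

Unlike in the universal second Korn inequality of [13], the coefficient of $\|y\|^2$ in (1.2) stays bounded. Part (iii) is essentially known [12, 22], and we include its short proof.

The next theorem gives classes of shells for which all the hypotheses can be verified.

**Theorem 1.3.** *In each of the following cases $K(h)=O(h^{-4/3})$. Hence $K(h)\asymp h^{-4/3}$ if $\kappa<0$ somewhere in $S$.*

*(a) The boundary of $S$ is nonempty, and $D\kappa\ne0$ wherever $\kappa=0$ in $\overline S$. There is $\varphi\in C^1(M)$ which, on $\overline S$, is negative exactly where $\kappa$ is negative and satisfies $p(D\varphi)\neq0$ there. The closure of each component of $S\cap\{\kappa>0\}$ contains either*

- *(a1) a point of $\partial S$ with $\kappa>0$, or*
- *(a2) a point of $S$ with $\kappa=0$ and $p(D\kappa)\ne0$.*

*If every component satisfies (a1), then (1.1) also holds without its last term.*

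*(b) $M$ is a torus of revolution whose meridian has positive curvature, and $S$ is $M$ or any Lipschitz domain in $M$.*

*(c) $S$ lies in a sufficiently small neighbourhood of a point where $\kappa=0$ and $D\kappa\neq0$.*

The annuli of [2] satisfy (a) and (a1), with $\varphi$ the parameter of the foliation. For them, we lower the regularity to $C^4$ and drop the assumption that $\Gamma_0$ is non-characteristic. We also remove the boundary norm of $w$ from [2, Theorem 1.1]; the earlier version [3] stated the lemma without it. Case (a1) covers the upper half of a torus, and (a2) covers bell-shaped domes clamped only along the rim.

On a closed torus, the field that equals the axial unit vector where $\kappa>0$ and zero elsewhere has zero strain (compare [1]). The rigidity lemma therefore fails there even modulo rigid motions, and (b) cannot be deduced from it.

Finally, we examine the scope of $(\mathrm H_+)$. If $D\kappa\ne0$ on the parabolic set, then $\Sigma/\mathbb R_+$ is a surface, and rays project to the orbits of a flow on it. The *holonomy* of a closed asymptotic curve in $\{\kappa<0\}$ is the derivative of its first return map.

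**Theorem 1.4.**

*(i) Let $D\kappa\ne0$ wherever $\kappa=0$ in $\overline S$. Suppose that each trapped orbit tends, in each time direction, to a hyperbolic zero or a hyperbolic closed orbit. Suppose also that no nonconstant trapped orbit has saddles at both ends. Then $(\mathrm H_+)$ holds.*

*(ii) If $M$ is smooth and $S\cap\{\kappa<0\}$ contains a closed asymptotic curve with holonomy $1$, then $K(h)\ge ch^{-7/5}$.*

*(iii) If $S$ contains a neighbourhood of the origin in the graph $x_3=x_1^{m+2}+x_2^2/2$, with $m\ge3$, then $K(h)\ge ch^{-(3m+2)/(2m+2)}$.*

The hypotheses of (i) are of the Morse–Smale type that appears in the structural stability theory of asymptotic curves [9]. The exponents in (ii) and (iii) exceed $4/3$. We do not claim that they are optimal, or that $(\mathrm H_+)$ is necessary in general. For negative curvature, however, we obtain an equivalence.

**Corollary 1.5.** *Let $M$ be smooth and $\kappa<0$ on $\overline S$. Suppose that no closed asymptotic curve in $\overline S$ meets $\partial S$. Then $K(h)\asymp h^{-4/3}$ if and only if $S$ is rigid and no closed asymptotic curve in $S$ has holonomy $1$.*

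A nondegeneracy condition on closed asymptotic curves also enters the rigidity theorem of Han and Khuri [11].

Section 2 constructs the multipliers. Sections 3–6 prove Theorems 1.1–1.4 in order.

### 1.1. Overview of the proof strategy

We first produce an *escape function*, that is, a homogeneous symbol that increases along rays. Condition $(\mathrm H_+)$ gives one of degree $1$, and $(\mathrm H_-)$ gives one of degree $-3$. In two dimensions, these symbols can be converted into pointwise multipliers for the rotation field and for the tangential displacement, respectively. The resulting divergence identities are positive in characteristic directions, and the div–curl lemma controls the other directions. For Korn's inequality, we apply the estimate for the rotation field after smoothing at scale $h^{1/3}$.

Several ideas are borrowed:

- Multipliers for equations of mixed type go back to Friedrichs [7] and Morawetz [16].
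- Escape functions for homogeneous Hamiltonians on surfaces were related to Morse–Smale dynamics, for operators of order zero, by Colin de Verdière and Saint-Raymond [4, 5].
- The separation argument in Lemma 2.1 is in the manner of Sullivan [19].
- Averaging at the scale of the thickness follows [8].
- The equations for the rotation field are classical; see [2, Theorem 2.1].

## 2. Escape functions and multipliers

Shrinking $M$, we may assume $\Pi\ne0$ on $M$. The field $H_p$ is $C^1$, and its integral curves satisfy
$$
\dot x=-2Q\nabla\mathbf n\,Q\xi,\qquad \langle D_t\xi,Z\rangle=-(D_Z\Pi)(Q\xi,Q\xi).\tag{2.1}
$$
At a point of $\Sigma$ with $\kappa=0$, the vector $Q\xi$ spans the kernel of $\nabla\mathbf n$. Differentiating $\kappa=\det\nabla\mathbf n$ turns (2.1) into
$$
\dot x=0,\qquad D_t\xi=-|\xi|^2D\kappa/\operatorname{tr}\Pi.\tag{2.2}
$$
Thus a ray that stays over $\{\kappa=0,\ D\kappa\ne0\}$ has $x$ constant and $\xi$ in a fixed line, and
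$$
|\xi(t)|=|\xi(0)|e^{\beta t},\qquad\beta\ne0.\tag{2.3}
$$

**Graph charts.** After a rotation of the axes, $M$ is locally a graph $\mathbf r=(x_1,x_2,f(x))$ with
$$
N=(1+|\nabla f|^2)^{1/2},\qquad \mathbf n=(\nabla f,-1)/N,\qquad \Pi_{ij}=f_{ij}/N,\qquad f_{22}\neq0 .
$$
On $\Sigma$ we have $\xi_2\ne0$. Put
$$
s=-\xi_1/\xi_2,\qquad q=f_{11}+2f_{12}s+f_{22}s^2,\qquad \mathcal D=\partial_1+s\partial_2,
$$
where $x$-derivatives are taken at fixed $s$. Then $p=N^{-3}\xi_2^2q$. On $\Sigma$, the field $N^3H_p$ is given by
$$
\dot x=-\xi_2q_s\,(1,s),\qquad \dot s=\xi_2\mathcal Dq,\qquad \dot\xi_2=-\xi_2^2\partial_2q .
$$
Hence, for any $C^1$ function $b(x,s)$,
$$
H_p(\xi_2^mb)=-N^{-3}\xi_2^{m+1}\big(q_s\mathcal Db-b_s\mathcal Dq+m\,b\,\partial_2q\big)\quad\text{on }\Sigma.\tag{2.4}
$$

With $W_i=\langle u,\partial_i\mathbf r\rangle$ and $\zeta=\langle u,e_3\rangle$, the strain $U=\Upsilon(u)$ is
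$$
U_{ij}=\tfrac12(\partial_iW_j+\partial_jW_i)-\zeta f_{ij}.\tag{2.5}
$$
Set $\alpha=f_{11}/f_{22}$ and $\gamma=f_{12}/f_{22}$. Eliminating $\zeta$ gives
$$
\begin{aligned}
\partial_1W_1-\alpha\,\partial_2W_2&=U_{11}-\alpha U_{22},\\
\partial_1W_2+\partial_2W_1-2\gamma\,\partial_2W_2&=2U_{12}-2\gamma U_{22}.
\end{aligned}\tag{2.6}
$$

**Lemma 2.1.** *Let $m=1$ under $(\mathrm H_+)$, or $m=-3$ under $(\mathrm H_-)$. There are finitely many graph charts, and in each a polynomial $b_j$ in $s$ with compactly supported $C^4$ coefficients, such that*
$$
\sum_jH_p(\xi_2^mb_j)>0\quad\text{on }\Sigma|_{\overline S}.
$$

*Proof.* Let $\Lambda$ be the compact set of unit covectors in $\Sigma|_{\overline S}$. Multiply $|\xi|^{-1}H_p$ by a cutoff in $x$ equal to $1$ near $\overline S$. This gives a complete $C^1$ field $Y$ whose flow $\Phi_t$ commutes with positive dilations. Let $\mathcal A$ be the space of $C^1$ functions on $T^*M\setminus0$ that are positively homogeneous of degree $m$.

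**Step 1.** Suppose that no $a\in\mathcal A$ has $Ya>0$ on $\Lambda$. By the Hahn–Banach theorem, there is a probability measure $\nu$ on $\Lambda$ with $\int Ya\,d\nu=0$ for all $a\in\mathcal A$. Since $a\circ\Phi_t\in\mathcal A$, it follows that
$$
\int a\circ\Phi_t\,d\nu=\int a\,d\nu\qquad(t\in\mathbb R).
$$
Take $a=\psi(x)|\xi|^m$, where $\psi\ge0$ vanishes exactly on $\overline S$. This shows that $\nu$ is carried by the compact set $\Lambda_0\subset\Lambda$ of points on trapped rays. Taking $a=|\xi|^m$ instead gives $\int R_t\,d\nu=1$, where $R_t=|\xi(t)|^m$.

By hypothesis and compactness, there is $T$ such that each point of $\Lambda_0$ has $R_t>2$ for some $|t|\le T$. Iterating and using homogeneity, each point has $R_t>2^k$ for some $|t|\le kT$. Since $\log R_t$ is uniformly Lipschitz in $t$,
$$
\int_{-kT-1}^{kT+1}R_t\,dt\ge c2^k\quad\text{on }\Lambda_0 .
$$
Integration against $\nu$ gives $2kT+2\ge c2^k$ for every $k$, a contradiction.

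**Step 2.** Choose $a\in\mathcal A$ with $H_pa>0$ on $\Lambda$. Since $p$ is even in $\xi$, the function $a(x,\xi)-a(x,-\xi)$ has the same property. We may therefore take $a$ odd.

Let $\{\chi_j\}$ be a partition of unity near $\overline S$, subordinate to graph charts. Near $\Sigma$,
$$
\chi_ja=\xi_2^m\chi_j\,a(x,-s,1),
$$
and $s$ is bounded on $\Sigma|_{\operatorname{supp}\chi_j}$. Approximate $a(x,-s,1)$ in $C^1$ on compact sets by polynomials. By (2.4), positivity persists. ∎

**Lemma 2.2.** *Under $(\mathrm H_+)$, there are a $C^2$ vector field $X$ and a continuous quadratic form $B$ such that, for all vector fields $V\in H^1$,*
$$
\operatorname{div}\big(\Pi(V,V)X-2\Pi(V,X)V\big)=B(V)+2\,d(\nabla\mathbf nV)(X,V)-2\Pi(V,X)\operatorname{div}V.\tag{2.7}
$$
*Over $\overline S$, we have $B(V)>0$ whenever $V\ne0$ and $\Pi(V,V)=0$.*

*Proof.* Divide $b_j$ by $q$ to get $b_j=qc_j+X_j^2-sX_j^1$. Then $\xi_2b_j$ differs from $\langle\xi,X_j\rangle$ by a multiple of $p$. Thus $X=\sum X_j$ satisfies $H_p\langle\xi,X\rangle>0$ on $\Sigma|_{\overline S}$.

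The Codazzi equations give
$$
d(\nabla\mathbf nV)(X,V)=\Pi(D_XV,V)-\Pi(D_VV,X).
$$
Expanding the divergence, and using Codazzi again, yields (2.7) with
$$
B(V)=\Pi(V,V)\operatorname{div}X-(D_X\Pi)(V,V)-2\Pi(V,D_VX).
$$
Let $V=Q\xi$ with $\xi\in\Sigma$. Then $\nabla\mathbf nV=-c\xi$ for some scalar $c$, and (2.1) gives $\dot x=2cV$. Hence
$$
H_p\langle\xi,X\rangle=-(D_X\Pi)(V,V)+2c\langle\xi,D_VX\rangle=B(V).\qquad∎
$$

**Lemma 2.3.** *Under $(\mathrm H_-)$, there are a vector-valued quadratic form $\mathcal J$ with $C^2$ coefficients and a continuous quadratic form $B$ such that, for all $u=W+w\mathbf n\in H^1$,*
$$
|\operatorname{div}\mathcal J(W)-B(W)|\le C|W|\,|\Upsilon(u)|.\tag{2.8}
$$
*Moreover, $B>0$ on $\Sigma|_{\overline S}$.*

*Proof.* Work in one chart of Lemma 2.1, with $b=b_j$. Put $(\tau^1,\tau^2)=(1,s)$ and
$$
A^{ikl}=-\frac1{2\pi\mathrm i}\oint\tau^i\tau^k\tau^l\,\frac bq\,ds,
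$$
where the contour encloses both roots of $q$. These coefficients are real, symmetric, $C^2$ and compactly supported.

Since $\tau^k\tau^lf_{kl}=q$, Cauchy's theorem gives $A^{ikl}f_{kl}=0$. By (2.5), the field $\mathcal J^l=N^{-1}A^{ikl}W_iW_k$ therefore satisfies
$$
\operatorname{div}\mathcal J=B(W)+2N^{-1}A^{ikl}W_iU_{kl},\qquad
B(\eta)=-\frac{1}{2\pi\mathrm iN}\oint\mathcal D\Big(\frac bq\Big)(\eta_1+s\eta_2)^2ds .
$$

Let $\eta\in\Sigma$. Then $\Pi(Z,Z)=\langle\xi,Z\rangle\langle\eta,Z\rangle$ for a unique $\xi\in\Sigma$, which does not depend on the chart. With $s_0=-\xi_1/\xi_2$, this factorization reads
$$
q=N\xi_2(s-s_0)(\eta_1+s\eta_2).
$$
Consequently, even when the two roots coincide,
$$
B(\eta)=-N^{-3}\xi_2^{-2}\operatorname*{Res}_{s=s_0}\frac{q\mathcal Db-b\mathcal Dq}{(s-s_0)^2}.
$$
Now $\mathcal Dq=f_{111}+3f_{112}s+3f_{122}s^2+f_{222}s^3$, so $\partial_s\mathcal Dq=3\partial_2q$. Evaluating the residue and using (2.4), we get
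$$
B(\eta)=-N^{-3}\xi_2^{-2}\big(q_s\mathcal Db-b_s\mathcal Dq-3b\,\partial_2q\big)\big|_{s=s_0}=H_p(\xi_2^{-3}b)(x,\xi).
$$
Summing over the charts proves the lemma. ∎

We shall use two classical facts.

*Finsler's lemma* [6]. If a quadratic form $B$ is positive on the nonzero null vectors of a quadratic form $P$, then $B+\mu P$ is positive definite for some real $\mu$. For continuous fields of forms over a compact set, a partition of unity gives a continuous $\mu$.

*The div–curl lemma* [17]. Let $E_k,E_k'\rightharpoonup0$ in $L^2_{\rm loc}(\mathbb R^2,\mathbb R^2)$, with both divergences precompact in $H^{-1}_{\rm loc}$. Then $\int\psi\det(E_k,E_k')\to0$ for every continuous, compactly supported $\psi$.

**Mollifiers.** For fields supported near $\overline S$, set
$$
J_\varepsilon f=\sum_j\phi_{j,\varepsilon}*(\chi_jf),
$$
acting on covariant components in graph charts. Choose kernels with integral one and with vanishing moments of orders one and two. In boundary charts, support them in a cone pointing into $S$. Then $J_\varepsilon$ maps fields supported in $\overline S$ to fields compactly supported in $S$.

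For a first-order operator $P$ with $C^1$ coefficients, the identity $\sum_j[P,\chi_j]f=0$ gives
$$
[P,J_\varepsilon]f=\sum_j[P,\phi_{j,\varepsilon}*](\chi_jf)+\sum_j(\phi_{j,\varepsilon}*{}-1)\big([P,\chi_j]f\big).\tag{2.9}
$$
Since $\|[c,\phi_\varepsilon*]f\|\le C\varepsilon\|c\|_{C^1}\|f\|$, we obtain
$$
\|J_\varepsilon f-f\|+\|[P,J_\varepsilon]f\|\le C\varepsilon\|f\|_{H^1}.\tag{2.10}
$$
Friedrichs' lemma gives $[P,J_\varepsilon]f\to0$ in $L^2$ for $f\in L^2$. For scalars, we also have $\|J_\varepsilon f\|\le C\varepsilon^{-k}\|f\|_{H^{-k}}$ for $k=0,1,2$.

Finally,
$$
\begin{aligned}
\|\phi_\varepsilon*f-f\|&=o(\varepsilon^2)&&(f\in H^2),\\
\|[c,\phi_\varepsilon*]f\|&=o(\varepsilon^2)&&(c\in C^2,\ f\in H^1).
\end{aligned}\tag{2.11}
$$
Indeed, Taylor's formula and the vanishing first moments bound each left side by $C\varepsilon^2$ times the stated norm of $f$. The vanishing second moments give $o(\varepsilon^2)$ for smooth $f$, and density completes the argument.

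## 3. Proof of Theorem 1.1

**Step 1.** Put $U=\Upsilon(u)$. We have $w=|\Pi|^{-2}\langle U-\operatorname{sym}DW,\Pi\rangle$. Testing against $H^1(S)$ and integrating by parts gives
$$
\|w\|_{[H^1(S)]'}\le C\big(\|U\|+\|W\|+\|W\|_{L^2(\partial S)}\big).
$$
It therefore suffices to estimate $W$. Choose $\mu$ so that $B+\mu p$ is positive definite over $\overline S$, with $B$ as in Lemma 2.3. Integrating (2.8) and absorbing yields
$$
\|W\|^2\le C\Big(\|U\|^2+\|W\|_{L^2(\partial S)}^2+\Big|\int_S\mu\,p(W)\Big|\Big).\tag{3.1}
$$

**Step 2.** Consider a sequence $u^{(k)}$ with
$$
\|W^{(k)}\|=1,\qquad \|U^{(k)}\|+\|W^{(k)}\|_{L^2(\partial S)}\to0 .
$$
Extend $W^{(k)}$ by zero, and pass to a weak limit $W^*$ in $L^2(M)$. The extensions satisfy (2.6) up to a measure on $\partial S$ with density bounded by $C|W^{(k)}|$. By the trace theorem, these measures tend to zero in $H^{-1}$. So $W^*$ solves the homogeneous system (2.6). Equivalently, $\operatorname{sym}DW^*+w^*\Pi=0$ for some $w^*\in H^{-1}$.

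We claim that $W^*\ne0$. In a chart, put
$$
E=(W_1,-\alpha W_2),\qquad E'=(W_2,W_1-2\gamma W_2).
$$
By (2.6), their divergences along the sequence are precompact in $H^{-1}_{\rm loc}$. Moreover,
$$
\det(E,E')=N^3p(W)/f_{22}.
$$
If $W^*=0$, the div–curl lemma would give $\int_S\mu\,p(W^{(k)})\to0$, contradicting (3.1).

If (1.1) failed, there would be such a sequence with $\|W^{(k)}\|_{[H^1(S)]'}\to0$, and then $W^*=0$. This proves (1.1). If $S$ is $L^2$-rigid, no such sequence exists at all, so the last term can be omitted.

**Step 3.** Conversely, suppose that the last term can be omitted, and let $W$ be as in the definition of $L^2$-rigidity. Let $PW$ denote the part of $\operatorname{sym}DW$ orthogonal to $\Pi$, so that $PW=0$. Set
$$
W_\varepsilon=J_\varepsilon W,\qquad w_\varepsilon=-|\Pi|^{-2}\langle\operatorname{sym}DW_\varepsilon,\Pi\rangle .
$$
This displacement is compactly supported in $S$, and its strain is $[P,J_\varepsilon]W\to0$. Hence $W=\lim W_\varepsilon=0$. ∎

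## 4. Proof of Theorem 1.2

Fix a relatively compact neighbourhood $S'$ of $\overline S$ such that the positivity in Lemma 2.2 persists over $\overline{S'}$. If $\partial S\ne\emptyset$, choose it with $\overline{S'}\ne M$. Write $\operatorname{curl}Z=*dZ$ for tangent fields $Z$.

**Lemma 4.1.** *For vector fields $V\in H^1$ supported in $\overline{S'}$,*
$$
\|V\|\le C\big(\|\operatorname{div}V\|+\|\operatorname{curl}(\nabla\mathbf nV)\|+\|V\|_{H^{-1}}\big).
$$

*Proof.* Otherwise, there are fields with $\|V_k\|=1$ for which the three norms on the right tend to zero. Then $V_k\rightharpoonup0$, and (2.7) gives $\int B(V_k)\to0$.

Choose $\mu$ with $B+\mu\Pi$ positive definite over $\overline{S'}$. The div–curl lemma gives $\int\mu\langle\nabla\mathbf nV_k,V_k\rangle\to0$. Thus $\|V_k\|\to0$, a contradiction. ∎

**Lemma 4.2.** *Let $y$ be admissible and put $E=h^{-1/2}\|\operatorname{sym}\nabla y\|$. There are $u,\omega\in C^3(M,\mathbb R^3)$, supported within distance $Ch$ of $\overline S$, such that $F(Z)=du(Z)-\omega\times Z$ satisfies*
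$$
\|F\|+h\|d\omega\|\le CE,\qquad \|u\|^2\le Ch^{-1}\|y\|^2,\qquad \|\nabla y\|^2\le Ch\big(E^2+\|\omega\|^2\big).\tag{4.1}
$$

*Proof.* Extend $y$ by zero to the shell over a neighbourhood of $\overline{S'}$. Let $\bar y$ be its convolution in $\mathbb R^3$ with a rescaled even mollifier supported in the ball of radius $h/4$. Let $u$ and $\omega$ be the restrictions to $M$ of $\bar y$ and $\frac12\nabla\times\bar y$.

Then $F(Z)=(\operatorname{sym}\nabla\bar y)Z$. Each second derivative of $\bar y$ is a combination of first derivatives of $\operatorname{sym}\nabla\bar y$. The first two bounds follow from Cauchy–Schwarz and Fubini.

Let $\mathcal C_x$ be the part of the shell over the geodesic disc of radius $h$ about $x$. After rescaling, these cells are uniformly Lipschitz. Korn's inequality gives a skew matrix $A_x$ with
$$
\|\nabla y-A_x\|_{L^2(\mathcal C_x)}\le C\|\operatorname{sym}\nabla y\|_{L^2(\mathcal C_x)}.
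$$
Averaging against the mollifier shows that the same bound holds with $A_x$ replaced by $Z\mapsto\omega(x)\times Z$. Square, integrate in $x$ and divide by $h^2$ to obtain the last bound. ∎

For lower bounds, put $\varrho(u)=\|du\|$ if $\partial S\ne\emptyset$. If $S$ is closed, put $\varrho(u)=\min_A\|du-A|_{TM}\|$ over skew $A$. In both cases, $\varrho(u)\ge c\|du\|$ for fields vanishing on a fixed open set.

**Lemma 4.3.** *Let $u=W+w\mathbf n\ne0$ have compact support in $S$, with $R=\|W\|_{H^1}+\|w\|_{H^2}<\infty$. Then*
$$
K(h)\ge\frac{c\,\varrho(u)^2}{\|\Upsilon(u)\|^2+h^2R^2}.
$$

*Proof.* Put $\theta=Dw-\nabla\mathbf nW$ and $y(x+t\mathbf n)=u(x)-t\theta(x)$. Define $L(x)$ by $LZ=du(Z)$ for tangent $Z$ and $L\mathbf n=-\theta$. Then
$$
\operatorname{sym}L=\Upsilon(u),\qquad \|\nabla y-L\|^2_{L^2(\Omega_h)}\le Ch^3R^2 .
$$
Korn's inequality for $y$ gives the claim up to an additive constant, which is absorbed because $K(h)\ge1$. ∎

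**Proof of Theorem 1.2.**

**Step 1. Equations for the rotation.** Take $u,\omega,F$ from Lemma 4.2, and write $\omega=V+v\mathbf n$ with $V$ tangent. Put $G=*dF$, so that $\|G\|_{H^{-1}}\le C\|F\|$. For a positive orthonormal frame $e_1,e_2$, the identity $d(du)=0$ gives
$$
d\omega(e_1)\times e_2-d\omega(e_2)\times e_1=-G .
$$
Its normal and tangential parts are
$$
\operatorname{div}V+v\operatorname{tr}\Pi=-\langle G,\mathbf n\rangle,\qquad Dv-\nabla\mathbf nV=G^{\top}.\tag{4.2}
$$
In particular, $\|\operatorname{curl}(\nabla\mathbf nV)\|_{H^{-2}}\le C\|F\|$.

Since $\omega$ is a pointwise linear function of $du-F$, we have $\|\omega\|_{H^{-1}}\le C(\|u\|+\|F\|)$. Combine this with (4.2) and the standard bound $\|v\|\le C(\|Dv\|_{H^{-1}}+\|v\|_{H^{-1}})$. The result is
$$
\|v\|+\|V\|_{H^{-1}}\le C(\|u\|+\|F\|).\tag{4.3}
$$

**Step 2. Smoothing.** By (2.10) and (4.2),
$$
\|\operatorname{div}J_\varepsilon V\|+\|\operatorname{curl}(\nabla\mathbf nJ_\varepsilon V)\|\le C\big(\varepsilon^{-2}\|F\|+\|v\|+\varepsilon\|V\|_{H^1}\big).
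$$
Apply Lemma 4.1 to $J_\varepsilon V$, and use (2.10) and (4.3). After absorbing $C\varepsilon\|\omega\|$, we obtain
$$
\|\omega\|\le C\big(\varepsilon^{-2}\|F\|+\varepsilon\|d\omega\|+\|u\|\big).
$$
With $\varepsilon=h^{1/3}$, the bounds (4.1) give
$$
\|\omega\|\le C\big(h^{-2/3}E+\|u\|\big).\tag{4.4}
$$
Inserting this into (4.1) proves (i).

**Step 3. Rigidity is sufficient.** Let $S$ be rigid. If $S$ is closed, subtract an infinitesimal rigid motion from $y$ so that $\int u=\int\omega=0$. By (4.1), it suffices to show that $\|\omega\|\le Ch^{-2/3}E$ for small $h$.

Otherwise, there is a sequence with
$$
h_k\to0,\qquad \|\omega_k\|=1,\qquad h_k^{-2/3}E_k\to0 .
$$
By Poincaré's inequality, $u_k$ is bounded in $H^1$. Pass to weak limits $u$ and $\omega$. They are supported in $\overline S$ and satisfy $du(Z)=\omega\times Z$, so $\Upsilon(u)=0$. Rigidity and the normalization give $u=0$. Hence $u_k\to0$ in $L^2$, contradicting (4.4).

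**Step 4. Rigidity is necessary.** If $S$ is not rigid, there is $u=W+w\mathbf n\in H^1$ supported in $\overline S$, with $\Upsilon(u)=0$ and $\varrho(u)>0$. By (2.5), the symmetrized derivatives of $W$ lie in $H^1$, so $W\in H^2$.

Put $u_\varepsilon=J_\varepsilon W+(J_\varepsilon w)\mathbf n$. In covariant components, $\Upsilon$ has constant principal coefficients and $C^2$ lower-order coefficients. Thus (2.9) and (2.11) give $\|\Upsilon(u_\varepsilon)\|=o(\varepsilon^2)$. We also have
$$
\|J_\varepsilon w\|_{H^2}=o(\varepsilon^{-1}),\qquad u_\varepsilon\to u\ \text{ in }H^1 .
$$
Lemma 4.3 with $\varepsilon=h^{1/3}$ now yields $h^{4/3}K(h)\to\infty$. This completes (ii).

**Step 5. The lower bound.** Near a point with $\kappa<0$, let $\phi\in C^2$ be a first integral of one asymptotic foliation, with $d\phi\ne0$. Then $\Pi=\operatorname{sym}(d\phi\otimes\eta)$ with $\eta\in C^1$. For a cutoff $\chi$, take
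$$
w=\chi\cos\lambda\phi,\qquad W=-\lambda^{-1}\chi\sin(\lambda\phi)\,\eta .
$$
Then $\|\Upsilon(u)\|\le C/\lambda$, $R\le C\lambda^2$ and $\varrho(u)\ge c\lambda$. Lemma 4.3 with $\lambda=h^{-1/3}$ proves (iii). ∎

## 5. Proof of Theorem 1.3

**Case (a). Step 1. Trapped rays.** Where $\kappa<0$, the form $p$ is nondegenerate. If $p(\xi)=0$ and $H_p\varphi=0$ at such a point of $\overline S$, then $D\varphi$ is parallel to $\xi$. This contradicts $p(D\varphi)\ne0$.

Thus, along a ray entering $\{\kappa<0\}$, the function $\varphi$ decreases in one time direction. Its rate of decrease is bounded below on the compact set $\overline S\cap\{\varphi\le\varphi_0\}$, for any $\varphi_0<0$. Such a ray must leave $\overline S$. All trapped rays therefore lie over the parabolic set, and (2.3) gives both $(\mathrm H_+)$ and $(\mathrm H_-)$.

**Step 2. Uniqueness.** Let $W\in L^2$ be supported in $\overline S$ and solve the homogeneous system (2.6). Where $\kappa\ne0$, let $s(x)$ be a root of $q$. Adding $s$ times the second equation to the first gives
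$$
(\partial_1+s\partial_2)(W_1+sW_2)=W_2\,(\partial_1+s\partial_2)s.\tag{5.1}
$$

Where $\kappa<0$, the two real roots give a diagonal, strictly hyperbolic system with $C^2$ principal coefficients. An $L^2$ solution vanishing on one side of a non-characteristic curve vanishes near that curve. If $\operatorname{supp}W$ met $\{\kappa<0\}$, this would fail at a minimum point of $\varphi$ on $\operatorname{supp}W$. Hence $W=0$ on $\{\kappa<0\}$.

Where $\kappa>0$, equation (5.1) is an elliptic Beltrami–Vekua equation for $W_1+sW_2$. Its $L^2$ solutions are locally $H^1$ and have the unique continuation property [20]. Thus $W=0$ on every component satisfying (a1), since $W$ vanishes outside $\overline S$.

The parabolic set has measure zero. If all components satisfy (a1), then $S$ is $L^2$-rigid, hence rigid, and Theorems 1.1 and 1.2 apply.

**Step 3. Components satisfying (a2).** We use the following case of Hörmander's uniqueness theorem [14, Theorem 28.3.4].

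> Let a second-order operator have real principal symbol $p$ with $C^1$ coefficients, and bounded lower-order coefficients. Let $\psi\in C^2$ satisfy $p(x_0,d\psi)\ne0$. Suppose that $H_p^2\psi>0$ at every nonzero covector over $x_0$ where $p=H_p\psi=0$. Then an $H^1$ solution that vanishes on $\{\psi>\psi(x_0)\}$ near $x_0$ vanishes in a neighbourhood of $x_0$.

The complex pseudoconvexity condition in that theorem is vacuous here, because the surface is non-characteristic.

Let $u\in H^1$ be supported in $\overline S$ with $\Upsilon(u)=0$, and let $x_0$ be the point in (a2). Eliminating $W$ from (2.5) gives
$$
f_{22}\zeta_{11}-2f_{12}\zeta_{12}+f_{11}\zeta_{22}=0,
$$
whose principal symbol is $N^3p$. By Step 2, $\zeta=0$ where $\kappa<0$. On $\Sigma$ over $x_0$, formula (2.2) gives
$$
H_p^2(-\kappa)=2|\xi|^2p(D\kappa)/\operatorname{tr}\Pi>0,
$$
since $p$ is semidefinite there, with the sign of $\operatorname{tr}\Pi$. Hörmander's theorem with $\psi=-\kappa$ shows that $\zeta=0$ near $x_0$.

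By (2.5), $(W_1,W_2)$ is then a planar Killing field near $x_0$. It vanishes on an open set, so it is zero. Unique continuation gives $u=0$ on the whole component. Thus $S$ is rigid, and Theorem 1.2 applies.

**Case (b).** Let $(r(\sigma),z(\sigma))$ be the meridian, parametrized counterclockwise by arclength, with curvature $k>0$. Let $\theta$ be the angle of rotation. For the outer normal,
$$
\Pi=k\,d\sigma^2+rz'\,d\theta^2,\qquad p=r^{-2}(rz'\xi_\sigma^2+k\xi_\theta^2),\qquad \kappa=kz'/r .
$$
On the two circles $z'=0$, we have $r'=\pm1$ and $z''=kr'\ne0$. Hence $D\kappa\ne0$ there.

**Step 1. Condition $(\mathrm H_+)$.** The component $\xi_\theta$ is constant on rays. If $\xi_\theta=0$, the ray lies over $z'=0$, and (2.3) applies.

Suppose that $\xi_\theta\neq0$ and that $|\xi|$ is bounded. The equation $p=0$ shows that $z'<0$ and $|z'\xi_\sigma|\ge c$. Then $\sigma$ moves monotonically, with speed bounded below, inside the arc $z'<0$. This is impossible for all time.

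**Step 2. Rigidity.** Rigidity of the torus is classical for more regular fields (see [15]); we need it in $H^1$. Let $(ae_r+be_\theta+ce_z)e^{\mathrm i\ell\theta}$ be a Fourier mode of a field with zero strain. The periodic functions $a,b,c$ lie in $H^1$ and satisfy
$$
a=-\mathrm i\ell b,\qquad r'a'+z'c'=0,\qquad r'(\mathrm i\ell a-b)+\mathrm i\ell z'c+rb'=0 .
$$
For $\ell=0$, we get $a=0$, with $c$ and $b/r$ constant. For $\ell\ne0$, put $\psi=\mathrm i\ell c$. Then
$$
rb'+(\ell^2-1)r'b+z'\psi=0,\qquad z'\psi'+\ell^2r'b'=0.\tag{5.2}
$$
For $\ell=\pm1$, the function $\psi/r$ is constant, and it determines $b$ up to a constant. The modes $|\ell|\le1$ thus span at most six real dimensions, so they are the rigid motions.

Let $|\ell|\ge2$, and let $\sigma_0$ be either zero of $z'$. The first equation in (5.2) gives $b\in C^1$. Since $\psi'\in L^2$, the second forces $b'(\sigma_0)=0$. The first then gives $b(\sigma_0)=0$.

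On the arc $z'>0$, use $z$ as the variable and eliminate $\psi$:
$$
rb_{zz}+(\ell^2-1)r_{zz}b=0,\qquad r_{zz}<0 .
$$
The maximum principle gives $b=0$ on this arc. Hence $\psi=0$ there as well, and $\psi(\sigma_0)=0$.

Let $m_\delta=\sup_{|\sigma-\sigma_0|\le\delta}|\psi|$. On this interval, the first equation in (5.2) and Gronwall's inequality give $|b'|\le C|\sigma-\sigma_0|m_\delta$. The second equation then gives $|\psi'|\le Cm_\delta$. Hence $m_\delta\le C\delta m_\delta$, so $b=\psi=0$ near $\sigma_0$. On the arc $z'<0$, the system (5.2) is regular, and the mode vanishes identically.

Thus $M$ is rigid. A rigid motion vanishing on an open part of $M$ is zero, so every Lipschitz subdomain is rigid too. Theorem 1.2 applies.

**Case (c).** Let $x_0$ be the given point. Choose a $C^1$ vector field $X$ with $X(x_0)=-D\kappa/\operatorname{tr}\Pi$. By (2.2) and continuity,
$$
H_p\langle\xi,X\rangle\ge c|\xi|^2
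$$
on $\Sigma$ over the closure of a small disc $S_0$ about $x_0$. Along a ray trapped over $\overline{S_0}$, the function $a=\langle\xi,X\rangle$ satisfies $\dot a>0$ and $\dot a\ge c'|a|$. It is therefore unbounded, and $(\mathrm H_+)$ holds on $S_0$.

For $S\subset S_0$, extend $y$ by zero and apply (1.2) on $S_0$. Poincaré's inequality $\|y\|\le C(\operatorname{diam}S)\|\nabla y\|$ absorbs the last term when $S$ is small. ∎

## 6. Proofs of Theorem 1.4 and Corollary 1.5

**Proof of (i).** By (2.1) and (2.2), $dp\ne0$ on $\Sigma$ near $\overline S$. The Liouville measure $dx\,d\xi/dp$ on $\Sigma$ is invariant under $H_p$ and under dilations. It therefore has the form $d\sigma\,dr/r$, where $r=|\xi|$ and $d\sigma$ is an area element on $\Sigma/\mathbb R_+$.

It follows that $r^{-1}H_p$ preserves $d\sigma\,dr$. Hence $|\xi(t)|/|\xi(0)|$ is the reciprocal of the Jacobian of the flow on $\Sigma/\mathbb R_+$.

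If an orbit tends forward to an attracting zero or cycle, or backward to a repelling one, this Jacobian tends to zero in that time direction. Then $|\xi|$ is unbounded. By hypothesis, the only other trapped orbits are the saddles themselves. They lie over the parabolic set, where (2.3) applies. ∎

**Proof of (ii).** Near the closed curve $\Gamma$, choose unit asymptotic fields $\tau,\tau'$, with $\tau$ tangent to $\Gamma$. Since the holonomy is $1$, the curve has a defining function $\varphi$ with $\tau\varphi=O(\varphi^2)$. Write
$$
D_\tau\tau=a\tau+b\tau',\qquad D_{\tau'}\tau'=a'\tau+b'\tau'.
$$
Let $e$ and $e'$ be the $\tau'$-components of $D_{\tau'}\tau$ and $D_\tau\tau'$, respectively. On $\Gamma$,
$$
\tau\log|\Pi(\tau,\tau')|=a+e'-2e,\qquad \tau\log|\tau\wedge\tau'|=a+e',\qquad \tau\log|\tau'\varphi|=e'-e .
$$
The first identity is the Codazzi equation. The second expresses that the area form is parallel. The third follows by applying $[\tau,\tau']$ to $\varphi$. Integrating all three around $\Gamma$ gives $\oint a=0$. Hence there is a smooth $g>0$ with $\tau g=ag$ on $\Gamma$.

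For a cutoff $\chi$, define $W$ by
$$
\langle W,\tau\rangle=Z=g\,\chi(\varphi/\delta)\cos\lambda\varphi,\qquad
\langle W,\tau'\rangle=Z'=\frac{a'g}{\lambda\,\tau'\varphi}\,\chi(\varphi/\delta)\sin\lambda\varphi .
$$
Choose $w$ so that $U=\Upsilon(u)$ has $U(\tau,\tau')=0$. The other components are
$$
U(\tau,\tau)=\tau Z-aZ-bZ',\qquad U(\tau',\tau')=\tau'Z'-a'Z-b'Z'.
$$
Both are $O(\lambda\delta^2+\delta+(\lambda\delta)^{-1})$. The leading term of $w$ is a nonvanishing smooth multiple of $\lambda\chi(\varphi/\delta)\sin\lambda\varphi$. With $\delta=\lambda^{-2/3}$, we get
$$
\|U\|^2\le C\lambda^{-2/3}\delta,\qquad R^2\le C\lambda^6\delta,\qquad \varrho(u)^2\ge c\lambda^4\delta .
$$
Lemma 4.3 with $h=\lambda^{-10/3}$ gives $K(h)\ge c\lambda^{14/3}=ch^{-7/5}$. ∎

**Proof of (iii).** Use the graph chart, and put
$$
G=\lambda^{-2}\chi(x_1/\delta)\chi(x_2)\cos\lambda x_2,\qquad \lambda=\delta^{-(m+2)/2}.
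$$
Take $\zeta=\partial_2^2G$, $W_1=-\partial_1G$ and $W_2=\partial_2G$. By (2.5), $U_{12}=U_{22}=0$ and
$$
U_{11}=-\partial_1^2G-f_{11}\partial_2^2G=O(\delta^m).
$$
Therefore
$$
\|U\|^2\le C\delta^{2m+1},\qquad R^2\le C\lambda^4\delta,\qquad \varrho(u)^2\ge c\lambda^2\delta .
$$
Lemma 4.3 with $h=\delta^{2m+2}$ gives $K(h)\ge c\delta^{-(3m+2)}$, as claimed. ∎

**Proof of Corollary 1.5.** If some holonomy equals $1$, Theorem 1.4(ii) excludes the rate $h^{-4/3}$. Suppose that none does.

The flow on $\Sigma/\mathbb R_+$ has no zeros over $\overline S$, and each limit set of a trapped orbit contains a minimal set. By Schwartz's theorem [18], a compact minimal set of a $C^2$ surface flow is a zero, a closed orbit or an entire torus. The last case is excluded, since a closed surface in $\mathbb R^3$ has elliptic points.

Each limit set therefore contains a closed orbit. This orbit is hyperbolic, so it is the whole limit set. Theorem 1.4(i) gives $(\mathrm H_+)$, and Theorem 1.2 completes the proof. ∎
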